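\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks,citecolor=violet,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\OBJ}{\mathrm{OBJ}}
\newcommand{\HM}{\textnormal{\textsc{HardMax}}}
\newcommand{\UNI}{\textnormal{\textsc{Uni}}}

\title{Optimal Contests Beyond Quasiconvexity:\\ One More Prize per Inflection Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

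\begin{abstract}
In a rank-based contest, a designer divides a budget into prizes $p_1\ge\dots\ge p_n$, and $n$ identical contestants compete by producing costly quality. Golrezaei, Hajiaghayi and Shin (2026) proved that, for a class of nonconvex objectives, the optimum satisfies $p_1\ge p_2=\dots=p_{n-1}\ge p_n=0$. They asked what happens outside this class, and whether the structure survives private information. We answer both questions.

For an arbitrary cost function, suppose that the designer's utility, written as a function of a contestant's expenditure, has $s$ inflection points. We show that some optimal contest has \emph{at most $s+1$ distinct positive prizes}, and that the ranks at which the prize drops come in adjacent pairs, apart from the two ends. The bound is \emph{tight for every $s\ge1$} as soon as $n\ge\max\{3,2s\}$: there is a polynomial utility whose unique optimal contest has exactly $s+1$ distinct positive prizes. Some lower bound on $n$ is necessary for tightness.

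This complexity comes entirely from the rigid budget. Every contest with $p_n=0$ induces the same quality distribution as a lottery over contests of the form $(a,\dots,a,0)$. A designer who also chooses the budget can therefore keep to this form, whatever the curvature of her utility. With private abilities, in contrast, \emph{every} prize vector with $p_n=0$ is the unique maximizer of average quality for some ability distribution.
\end{abstract}

\section{Introduction}
How to split a budget among the ranks of a competition is a basic question of \emph{contest design} \citep{lazear1981,glazer1988,moldovanu2001}. For identical contestants, the classical answers are two extreme policies. A designer who maximizes average quality should use $\HM=(1,0,\dots,0)$ when costs are concave, and $\UNI=(\frac1{n-1},\dots,\frac1{n-1},0)$ when costs are convex \citep{fang2020}.

\citet{ghs2026} went beyond these cases. For power costs, they considered mixtures of user welfare and average quality, as well as posynomials in quality, and showed that the optimum has the form
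\begin{equation}\label{eq:ghs}
p_1\ge p_2=\dots=p_{n-1}\ge p_n=0 .
\end{equation}
Their argument needs a quasiconvex marginal utility: the designer's utility from a contestant's expenditure must be first concave and then convex.

Many natural objectives are not of this kind. Consider a content platform for which an item is nearly worthless below a publication standard and gains little from being polished far above it. Its utility is S-shaped, that is, first convex and then concave. A platform with several quality tiers has several such bends, and economies of scale in production add further ones. This leads to the two questions with which \citet{ghs2026} conclude.
\begin{tcolorbox}[colback=gray!15,colframe=white]
\emph{\textbf{Q1:} How many different prizes does a general objective require, and where do they change?\\
\textbf{Q2:} Does any such structure remain when abilities are private?}
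\end{tcolorbox}
Our contributions are as follows.
\begin{enumerate}
\item We prove a structure theorem for arbitrary costs and for utilities with any number $s$ of inflection points. It allows at most $s+1$ distinct positive prizes and contains \eqref{eq:ghs} as a special case.
\item We show that $s+1$ is attained by a unique \emph{global} optimum for every $s\ge 1$, provided $n\ge\max\{3,2s\}$. In particular, no bound independent of the objective holds for all $n$.
\item We remove every curvature assumption when the budget is flexible: a multiple of $\UNI$ is then as good as any other contest.
\item We answer Q2 negatively. With private abilities, every policy with $p_n=0$ can be uniquely optimal.
\end{enumerate}
The body of the paper gives the key lemmas and ideas. Complete proofs are in the appendices.

\subsection{Results and Techniques}
There are $n\ge3$ contestants, and quality $q$ costs $c(q)$. The designer obtains utility $u(q)$ from the content that is shown and $v(q)$ from an average submission. Section~\ref{sec:model} reduces her problem to maximizing
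\begin{equation}\label{eq:G}
G(\bp)=\int_0^1\phi\big(h(x,\bp)\big)\,dx,\qquad
\phi(z)=nz\,u\big(c^{-1}(z)\big)+v\big(c^{-1}(z)\big),
\end{equation}
over the set $\Delta_0$ of policies with $p_n=0$. Here $h(x,\bp)$ is the expected prize of a contestant at quantile $x$. We call $\phi$ the \emph{reduced utility}. The \emph{drop set} of $\bp\in\Delta_0$ is
\[
T(\bp)=\{k\in[n-1]:p_k>p_{k+1}\},
\]
so $|T(\bp)|$ is the number of distinct positive prizes.

\subsubsection*{Structure for general objectives (Section~\ref{sec:structure})}
We say that $\phi$ has \emph{$s+1$ pieces} if $[0,1]$ splits into $s+1$ closed intervals on which $\phi$ is alternately convex and concave. Kinks and affine stretches are allowed. Let $m$ be the number of convex pieces that are followed by a concave piece. Let $\cE\subseteq\{1,n-1\}$ contain $1$ exactly when the last piece is convex, and $n-1$ exactly when the first piece is concave. Then
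\begin{equation}\label{eq:count}
2m+|\cE|=s+1 .
\end{equation}
A set $T$ is \emph{admissible} if $T\setminus\cE$ can be covered by $m$ pairs of the form $\{k,k+1\}$.

\begin{theorem}\label{thm:structure}
Suppose that $\phi$ has $s+1$ pieces.
\begin{enumerate}
\item[(a)] Some optimal policy has $p_n=0$ and an admissible drop set. In particular, it has at most $s+1$ distinct positive prizes.
\item[(b)] If $\phi$ is Lipschitz on $[\delta,1]$ for every $\delta>0$ and is not affine on $[0,\frac1{n-1}]$, then every local maximizer of $G$ on $\Delta_0$ has an admissible drop set.
\end{enumerate}
\end{theorem}

Table~\ref{tab:summary} lists the first cases. The previously known rows are those with $m=0$. For instance, an S-shaped $\phi$ calls for $k$ equal top prizes, at most one smaller prize, and nothing else.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
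\hline
\textbf{Shape of $\phi$}&\textbf{Possible drops}&\textbf{Reference}\\\hline
convex&$\{1\}$&\citet{fang2020}\\
concave&$\{n-1\}$&\citet{fang2020}\\
concave, convex&$\{1,n-1\}$&\citet{ghs2026}\\\hline
convex, concave&$\{k,k+1\}$&Theorem~\ref{thm:structure}\\
concave, convex, concave&$\{k,k+1,n-1\}$&Theorem~\ref{thm:structure}\\
$s+1$ pieces&$\cE$ and $m$ adjacent pairs&Theorem~\ref{thm:structure}\\\hline
\end{tabular}
\caption{Ranks after which the optimal prize may drop, under a fixed budget.}
\label{tab:summary}
\end{table}

\subsubsection*{Tightness (Section~\ref{sec:tight})}
Theorem~\ref{thm:structure} uses only first-order conditions, so one might expect global optima to be much simpler. They need not be.

\begin{theorem}\label{thm:tight}
Let $s\ge1$ and $n\ge\max\{3,2s\}$, and fix any cost function $c$. There is a polynomial $\phi$, strictly increasing on $[0,1]$ and with exactly $s$ inflection points in $(0,1)$, such that for $u=0$ and $v=\phi\circ c$ the optimal policy is unique and has exactly $s+1$ distinct positive prizes.
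\end{theorem}

The construction hides a strongly concave piece just below the top prize of $\UNI$. This piece barely changes the gradient at $\UNI$, but it controls the Hessian at \emph{every} feasible policy. We also show that the natural guess $\min\{s+1,n-1\}$ for the worst case is false for small $n$ and smooth $\phi$ (Proposition~\ref{prop:small}).

\subsubsection*{Flexible budgets (Section~\ref{sec:flexible})}
Write $\be_a=(a,\dots,a,0)$, so that $\UNI=\be_{1/(n-1)}$. The next theorem assumes nothing about the curvature of $u$, $v$ or $c$.

\begin{theorem}\label{thm:lottery}
Let $p_1\ge\dots\ge p_n=0$ be a nonzero prize vector with any total. There is a probability measure $\nu$ on $(0,p_1]$, depending only on $\bp$, such that a contestant's equilibrium quality under $\bp$ has the same law as under $\be_a$ with $a\sim\nu$. The expected totals of the prizes agree. Consequently:
\begin{enumerate}
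\item[(a)] If the designer maximizes $\OBJ(\bp)-\lambda\sum_ip_i$ over prize vectors of all totals, then the supremum is the same as over the vectors $\be_a$. If it is positive, every optimal prize vector has the form $\be_a$.
\item[(b)] With budget $1$, the policy $\UNI$ is optimal whenever the graph of $a\mapsto G(\be_a)$ on $[0,1]$ lies weakly below some line through its point at $a=\frac1{n-1}$.
\end{enumerate}
\end{theorem}

Here $\OBJ$ is the designer's equilibrium utility, which equals $G$ when $p_n=0$.

\subsubsection*{Private abilities (Section~\ref{sec:private})}
Suppose that each contestant privately observes an i.i.d.\ ability $\theta$ and pays $q^\beta/\theta$ for quality $q$.

\begin{theorem}\label{thm:private}
Let $\beta>1$. For every $\bp\in\Delta_0$ there is an atomless ability distribution with bounded support under which $\bp$ is the unique policy maximizing average quality.
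\end{theorem}

Under complete information, this same objective has a concave $\phi$ and is maximized by $\UNI$. So the structure breaks down already for $s=0$.

\section{Related Works}\label{sec:related}
\paragraph{Complete information}
\citet{barut1998} characterize the equilibria of multi-prize all-pay contests, and \citet{fang2020} determine the effect of more unequal prizes under convex and concave costs. The closest work is \citet{ghs2026}. We take from it the model, the reduction to an integral of Bernstein polynomials, and the idea of combining variation diminution with first-order conditions. Theorem~\ref{thm:structure} extends that idea, while the other three theorems need different arguments. \citet{ghs2026} also treat the highest order statistic as an objective, which we do not. \citet{ryvkin2026} show that equal prizes for all but the last rank are robustly optimal under loss aversion and unknown convex costs. With a continuum of agents and general allocation rules, \citet{valvassori2026} finds that two steps suffice. Theorem~\ref{thm:tight} rules out such a uniform bound for finite rank-based contests.

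\paragraph{Incomplete information}
\citet{moldovanu2001} show that convex costs can make several prizes optimal. \citet{olszewski2020} show that many different prizes are then optimal in large contests, and \citet{zhang2024} studies optimal mechanisms with convex costs. These results already suggest a negative answer to Q2. Theorem~\ref{thm:private} is an exact statement for every $n$ and every prize vector. \citet{elkind2025} study two threshold objectives with private abilities and linear costs, and obtain one and at most three prize levels, respectively. Like them, we write a policy as a mixture of contests with $k$ equal prizes.

\paragraph{Techniques}
Variation diminution is classical \citep{karlin1968}, as is its use for locating the support of extremal measures \citep{karlinstudden1966}. \citet{drugov2020} relate optimal prizes in noisy tournaments to the shape of a failure rate in a similar spirit. Admissibility is a form of the evenness condition of \citet{gale1963}. The lottery in Theorem~\ref{thm:lottery} is found by Abel inversion, as in the theory of multiply monotone functions \citep{williamson1956}. The point to be proved there is that the inverse is nonnegative.

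\section{Model}\label{sec:model}
A \emph{policy} is a vector $p_1\ge\dots\ge p_n\ge0$ with $\sum_ip_i=1$. Each contestant chooses a quality $q\ge0$ and pays $c(q)$, where $c$ is an increasing bijection of $[0,\infty)$. The $i$-th highest quality $q_{(i)}$ earns $p_i$, and ties are broken uniformly. Put $d=n-1$ and
\[
a_i(x)=\binom{d}{i-1}x^{n-i}(1-x)^{i-1},\qquad h(x,\bp)=\sum_{i=1}^np_ia_i(x).
\]

\paragraph{Equilibrium}
For linear costs and nonconstant $\bp$, the symmetric equilibrium is unique, and each quality is distributed as $h(U,\bp)-p_n$ with $U$ uniform on $[0,1]$ \citep{barut1998,ghs2026}. Ranking by $q$ is the same as ranking by $c(q)$, so for a general cost the equilibrium is
\begin{equation}\label{eq:equilibrium}
c(q)=h(U,\bp)-p_n .
\end{equation}
This also holds for constant $\bp$, where $q=0$, and for prize vectors with any total.

\paragraph{Objective function}
Let $u,v$ be continuous and nondecreasing with $u(0)=v(0)=0$. The designer maximizes
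\[
\OBJ(\bp)=\sum_{i=1}^np_i\,\E\big[u(q_{(i)})\big]+\E\big[v(q)\big].
\]
The mixed objective of \citet{ghs2026} is $u(q)=\alpha q$, $v(q)=(1-\alpha)q$ and $c(q)=q^\beta$. Their posynomial objectives have $u=0$.

\begin{lemma}\label{lem:reduction}
If $p_n=0$, then $\OBJ(\bp)=G(\bp)$. If $p_n>0$, let $\hat\bp$ be obtained by subtracting $p_n$ from every prize and adding $np_n$ to the first. Then $\OBJ(\hat\bp)\ge\OBJ(\bp)$, strictly if $u+v$ is strictly increasing.
\end{lemma}

\paragraph{Coordinates}
For $k\in[d]$ let $H_k=\frac1k\sum_{i\le k}a_i$, the function $h$ of the policy with $k$ equal prizes. Differentiating, the sum telescopes, and
\begin{equation}\label{eq:H}
H_k'(x)=\binom dk x^{d-k}(1-x)^{k-1},\qquad H_k(0)=0,\qquad H_k(1)=\frac1k,\qquad\int_0^1H_k=\frac1n .
\end{equation}
For $p_n=0$ we have $h(\cdot,\bp)=\sum_kw_kH_k$, where $w_k=k(p_k-p_{k+1})$. This identifies $\Delta_0$ with the simplex of weights $(w_1,\dots,w_d)$, and $T(\bp)$ with the support of $w$. In particular, $h$ is strictly increasing from $0$ to $p_1\ge1/d$. Adding a multiple of $z$ to $\phi$ changes $G$ on $\Delta_0$ only by a constant.

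\section{Optimal Policy Structure for General Objectives}\label{sec:structure}
The key lemma says that the directional derivatives of $G$ cannot oscillate more than $\phi'$ does, even when zeros are counted with either sign. Let $\varsigma=+1$ if the last piece of $\phi$ is convex, and $\varsigma=-1$ otherwise.

\begin{lemma}[No long alternation]\label{lem:alternation}
Let $\bp\in\Delta_0$. Let $\phi$ be continuous with $s+1$ pieces, and not affine on $[0,p_1]$. Put $f(x)=\phi'(h(x,\bp))$, and assume $\int_0^1|f|H_k<\infty$ for all $k$. Fix $\lambda\in\R$ and set
\[
\sigma_k=\int_0^1(f-\lambda)H_k .
\]
Then there are no indices $k_0<\dots<k_{s+1}$ in $[d]$ with $\varsigma(-1)^i\sigma_{k_i}\le0$ for all $i$.
\end{lemma}

\subsection{Proof Sketch of Theorem~\ref{thm:structure}}
At a local maximum, a suitable $\lambda$ gives $\sigma_k\le0$ for all $k$, with equality on $T(\bp)$. Suppose that $T(\bp)\setminus\cE$ contains $m+1$ pairwise nonadjacent ranks. Inserting one rank between each consecutive two, and adding $\cE$, produces the alternation that Lemma~\ref{lem:alternation} forbids. Part (a) follows by approximation. Details are in Appendix~\ref{apd:structure}.

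\paragraph{Examples}
We use Descartes' rule of signs: a sum of real powers of $z$ has at most as many positive zeros, counted with multiplicity, as its coefficients have sign changes when ordered by exponent. For $\phi(z)=\alpha nz^{1+1/\beta}+(1-\alpha)z^{1/\beta}$, the second derivative changes sign at most once, from $-$ to $+$. Hence $m=0$, and we recover \eqref{eq:ghs}. Next, let $u=0$ and $c(q)=q^\beta$, and let $v(q)=\sum_je_jq^{k_j}$ be nondecreasing, with $0<k_1<k_2<\cdots$. Then $s$ is at most the number of sign changes of the sequence $e_j(k_j-\beta)$. \citet{ghs2026} allow one sign change, in one direction.

\subsection{Computing an Optimal Policy}
The structure also extends the approximation scheme of \citet{ghs2026} to every fixed $s$.

\begin{corollary}\label{cor:fptas}
Suppose that $\phi$ has $s+1$ pieces and that, for some $\gamma\ge1$, $\phi(\theta z)\ge\theta^\gamma\phi(z)$ for all $\theta,z\in[0,1]$. For $\epsilon\in(0,1)$, a policy within a factor $1-\epsilon$ of the optimum can be found with $n^m\big(2+\gamma(s+1)/\epsilon\big)^s$ evaluations of $G$.
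\end{corollary}

\section{Tightness of the Structure}\label{sec:tight}
We prove more than Theorem~\ref{thm:tight}: the positions of the pairs can also be prescribed in the upper half of the ranking.

\begin{theorem}\label{thm:patterns}
Let $s\ge1$, and let $T\subseteq[n-1]$ have $s+1$ elements, one of which is $n-1$. Suppose that $T$ is a disjoint union of adjacent pairs, together with the singleton $\{n-1\}$ if $s$ is even. Suppose also that all elements of $T$ except the two largest are at most $n/2-1$.

Then there is a polynomial $\phi$ with $\phi(0)=0$, strictly increasing on $[0,1]$ and with exactly $s$ inflection points in $(0,1)$, for which $G$ has a unique maximizer on $\Delta_0$. The drop set of this maximizer is $T$.
\end{theorem}

Theorem~\ref{thm:tight} follows from Lemma~\ref{lem:reduction} by taking $T=\{1,\dots,s\}\cup\{n-1\}$ for even $s$, and $T=\{1,\dots,s-1\}\cup\{n-2,n-1\}$ for odd $s$. Only the values of $v$ on $[0,c^{-1}(1)]$ matter. The case $s=1$, $n\ge4$ shows that \eqref{eq:ghs} can fail for an S-shaped $\phi$.

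\subsection{Proof Sketch of Theorem~\ref{thm:patterns}}
We first build $\phi''$ from $s+1$ alternating bumps so that, at $\UNI$, all directions in $T$ tie to first order and all other directions lose. We then strengthen the last concave piece, starting just below the top prize of $\UNI$.

The added curvature acts on a window of quantiles $[1-\eta,1]$. Since $h(\cdot,\UNI)$ is flat to order $n-1$ at $x=1$, its effect on the gradient at $\UNI$ is of order $\eta^n$ per unit of curvature. Its effect on the Hessian along $T$ is at least of order $\eta^{n-1}$. So we can make the first effect negligible and the second dominant. Moreover, every policy pays at least as much as $\UNI$ on this window, so the Hessian bound holds on all of $\Delta_0$. A small adjustment of the bumps then moves the global optimum into the face spanned by $T$.

\subsection{Few Contestants}
The condition on $n$ cannot simply be replaced by the trivial one, $n-1\ge s+1$.

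\begin{proposition}\label{prop:small}
Let $\phi\in C^2[0,1]$ have $s+1$ pieces and not be affine on $[0,\frac1{n-1}]$. If a local maximizer of $G$ on $\Delta_0$ has $n$ distinct prizes, then at least $n-2$ pieces are concave. In particular, $s\ge2n-6$.
\end{proposition}

Thus, for such $\phi$, the bound $s+1$ is never attained when $n=s+2\ge5$. The proof, in Appendix~\ref{apd:tight}, finds a direction of positive curvature by taking a square root modulo the derivative of $h$.

\section{Beyond a Fixed Budget}\label{sec:flexible}
Under $\be_a$, the equilibrium expenditure $a(1-(1-U)^d)$ exceeds $z$ with probability $(1-z/a)_+^{1/d}$. Theorem~\ref{thm:lottery} therefore asks for a representation of the survival function of $Z=h(U,\bp)$ as a mixture of these kernels. By Abel inversion, it suffices to prove the following monotonicity.

\begin{lemma}\label{lem:theta}
Let $p_1\ge\dots\ge p_n=0$ be nonzero, and let $Z=h(U,\bp)$. The function
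\[
\Theta(z)=\E\big[(Z-z)^{-1/d}\,\mathbf 1\{Z>z\}\big]
\]
is finite, continuous and nonincreasing on $(0,p_1)$. It is strictly decreasing there unless $\bp=\be_{p_1}$.
\end{lemma}

Part (b) of Theorem~\ref{thm:lottery} applies to every concave $\phi$, but it constrains only one function of one variable, and only through a single line. Proofs are in Appendix~\ref{apd:flexible}.

\section{Beyond Complete Information}\label{sec:private}
Write abilities as $\theta=\tau(x)$, where $x$ is uniform and $\tau:(0,1)\to(0,\infty)$ is bounded, continuous and strictly increasing. In the symmetric increasing equilibrium \citep{moldovanu2001}, the contestant at quantile $x$ produces $z_\bp(x)^{1/\beta}$, where
\begin{equation}\label{eq:private}
z_\bp(x)=\int_0^x\tau(y)\,h'(y,\bp)\,dy .
\end{equation}
Indeed, imitating quantile $y$ yields $h(y,\bp)-z_\bp(y)/\tau(x)$. The derivative of this in $y$ is $h'(y,\bp)(1-\tau(y)/\tau(x))$, so $y=x$ is optimal.

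Average quality $\int_0^1z_\bp^{1/\beta}$ is concave in $\bp$. It is therefore enough to choose $\tau$ so that, at the target policy, all directions within $\Delta_0$ tie to first order. This is a fixed-point problem for $\tau$, which we solve by monotone iteration in Appendix~\ref{apd:private}.

\section{Conclusion}
With a fixed budget and identical contestants, a reduced utility with $s\ge1$ inflection points requires at most $s+1$ distinct positive prizes, and can require exactly that many when $n\ge\max\{3,2s\}$. A flexible budget brings the number down to one, and private abilities remove all restrictions other than $p_n=0$.

We have not determined the worst case for $n<2s$. There it lies between $\lfloor n/2\rfloor+1$ and $\min\{s+1,n-1\}$, and Proposition~\ref{prop:small} shows that the upper value is not always attained. Our extremal examples also all end with a concave piece, and we do not know the exact worst case among utilities that end with a convex one.

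\appendix

\section{Omitted Proofs in Section~\ref{sec:model}}
\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Put $\tilde u=u\circ c^{-1}$, $\tilde v=v\circ c^{-1}$ and $g=h(\cdot,\bp)-p_n$. The $i$-th largest of $n$ uniform variables has density $na_i$, so \eqref{eq:equilibrium} gives
\[
\OBJ(\bp)=\int_0^1\big[n(g+p_n)\tilde u(g)+\tilde v(g)\big].
\]
This proves the first claim.

The function $h$ of $\hat\bp$ is $\hat h=g+np_nx^d$. Both $nx^d$ and $\tilde u(g)$ are nondecreasing, so Chebyshev's integral inequality gives $\int nx^d\tilde u(g)\ge\int\tilde u(g)$. Hence
\[
\OBJ(\bp)\le\int_0^1\big[n\hat h\,\tilde u(g)+\tilde v(g)\big]\le\int_0^1\phi(\hat h)=\OBJ(\hat\bp).
\]
The second inequality holds because $\hat h>g$ on $(0,1]$. It is strict if $u+v$ is strictly increasing.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:structure}}\label{apd:structure}
\subsection{Proof of Lemma~\ref{lem:alternation}}
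\begin{proof}
Put $\rho(y)=\int_y^1(f-\lambda)$. It is continuous on $(0,1]$, and it is not identically zero because $\phi$ is not affine on $[0,p_1]$. With $t=(1-y)/y$, Fubini's theorem and \eqref{eq:H} give
\begin{equation}\label{eq:sigma}
\sigma_k=\int_0^1\rho H_k'=\binom dk\int_0^1\rho(y)\,y^{d-1}\,t^{k-1}\,dy .
\end{equation}

\emph{The sign pattern of $\rho$.} Read $(0,1)$ from right to left, that is, in the direction of increasing $t$. Call a function \emph{alternating} if $(0,1)$ splits into consecutive, possibly empty intervals $I_0,\dots,I_{s+1}$, in this order, such that $\varsigma(-1)^i$ times the function is nonnegative almost everywhere on $I_i$.

Number the pieces of $\phi$ by $0,\dots,s$ from the right. On the preimage under $h$ of piece $i$, the function $\varsigma(-1)^i(f-\lambda)$ is nonincreasing in our reading direction. It is therefore first nonnegative and then nonpositive. Assigning these two parts to $I_i$ and $I_{i+1}$ shows that $f-\lambda$ is alternating.

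Since $\rho(1)=0$, we have $\varsigma\rho\ge0$ on $I_0$. For $i\ge1$, the function $\varsigma(-1)^i\rho$ is nondecreasing on $I_i$ in our reading direction, so it is first nonpositive and then nonnegative. Moving the first part of each $I_i$ to the preceding interval shows that $\rho$ is alternating too.

Delete the intervals of length zero and merge neighbors that carry the same sign. We obtain points $0=t_0<t_1<\dots<t_r<t_{r+1}=\infty$ with $r\le s+1$, and a sign $\varsigma'$, such that $\varsigma'(-1)^i\rho\ge0$ for $t\in(t_i,t_{i+1})$. If $r=s+1$, then $\varsigma'=\varsigma$.

\emph{A test polynomial.} Suppose that indices $k_0<\dots<k_{s+1}$ as in the statement exist. For $0\le i\le r$, let $\ell_i=k_i$ if $\varsigma'=\varsigma$, and $\ell_i=k_{i+1}$ otherwise. In both cases $\varsigma'(-1)^i\sigma_{\ell_i}\le0$.

Choose a nonzero $P(t)=\sum_{i=0}^rb_it^{\ell_i-1}$ that vanishes at $t_1,\dots,t_r$. By Descartes' rule, the $b_i$ are nonzero and alternate in sign, and $t_1,\dots,t_r$ are simple and are the only positive zeros. Normalize $P$ so that $\varsigma'b_0>0$. Then $\rho P\ge0$, and $b_i\sigma_{\ell_i}\le0$ for every $i$. By \eqref{eq:sigma},
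\[
0<\int_0^1\rho(y)\,y^{d-1}P(t)\,dy=\sum_{i=0}^r\binom d{\ell_i}^{-1}b_i\sigma_{\ell_i}\le0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}
\begin{proof}
We prove (b) first. Let $\bp$ be a local maximizer, and write $h=h(\cdot,\bp)=\sum_kw_kH_k$ and $f=\phi'(h)$. The function $\phi$ is nondecreasing, absolutely continuous, and differentiable outside a countable set.

\emph{First-order conditions.} We have $z\phi'(z)\le C$ for some constant $C$. Away from $0$ this follows from the Lipschitz assumption. Near $0$, either $\phi$ is convex and $\phi'$ is bounded, or $\phi$ is concave and $z\phi'(z)\le\phi(z)-\phi(0)$.

Fix $k$, and let $h_\theta=(1-\theta)h+\theta H_k$ for $0<\theta\le1/2$. Since $h_\theta\ge(1-\theta)h$,
\[
\frac{\phi(h_\theta)-\phi(h)}\theta\ge\frac{C\log(1-\theta)}\theta\ge-2C .
\]
As $\theta\downarrow0$, the left side tends to $f(H_k-h)$ almost everywhere. Fatou's lemma and local optimality give
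\[
0\le\int_0^1fH_k\le\int_0^1fh\le C .
\]
Put $\lambda=n\int fh$. Then $\sigma_k=\int fH_k-\int fh\le0$ for all $k$, and $\sum_kw_k\sigma_k=0$. So $\sigma_k=0$ on $T(\bp)$. Lemma~\ref{lem:alternation} applies, because $p_1\ge1/d$.

\emph{Covering the drop set.} Cover $T(\bp)\setminus\cE$ greedily: take its smallest uncovered element $j$, and use the pair $\{j,j+1\}$. If more than $m$ pairs are needed, we obtain $j_0<\dots<j_m$ in $T(\bp)\setminus\cE$ with $j_{i+1}\ge j_i+2$. Consider the list
\[
j_0,\ j_0+1,\ j_1,\ j_1+1,\ \dots,\ j_{m-1}+1,\ j_m .
\]
Prepend $1$ if $1\in\cE$, and append $d$ if $d\in\cE$. The result is strictly increasing, and by \eqref{eq:count} it has $s+2$ entries. Number them from $0$.

The $j_i$, at which $\sigma=0$, occupy the odd positions if $\varsigma=+1$ and the even positions if $\varsigma=-1$. At all other positions $\sigma\le0$. This is the alternation excluded by Lemma~\ref{lem:alternation}, which proves (b).

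For (a), approximate $\phi$ uniformly by its piecewise linear interpolants on grids containing the endpoints of the pieces. These have the same pieces as $\phi$ and are Lipschitz. Fix $z'<1/d$ in the interior of the first piece. Add a vanishingly small multiple of $\min\{z,z'\}$, positive if that piece is concave and negative if it is convex. Then add a multiple of $z$ to keep the function nondecreasing, which does not affect the maximizers.

By (b), the maximizers for these approximations have admissible drop sets. Any limit point of them maximizes $G$. The policies with admissible drop sets form a finite union of closed faces of $\Delta_0$, so the limit point is one of them. It is optimal among all policies by Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:fptas}}
\begin{proof}
Let $N=\lceil\gamma(s+1)/\epsilon\rceil$. There are at most $n^m$ choices of $m$ pairs. For each choice, evaluate $G$ at all weight vectors that are supported on these pairs and $\cE$ and whose entries are multiples of $1/N$. There are at most $(N+1)^s$ of them.

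Let $w$ be an optimum as in Theorem~\ref{thm:structure}(a). The numbers $\lceil(N-s-1)w_k\rceil/N$ sum to at most $1$. Adding the remainder to one of the positive ones gives an enumerated vector $w'\ge(1-\frac{s+1}N)w$. Since $\phi$ is nondecreasing, the value of $w'$ is at least $(1-\frac{s+1}N)^\gamma\ge1-\epsilon$ times the optimum.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:tight}}\label{apd:tight}
\subsection{Proof of Theorem~\ref{thm:patterns}}
\begin{proof}
Let $K=T\setminus\{d\}$, so $|K|=s$. Let $r$ be the second largest element of $K$, with $r=0$ if $s=1$. By assumption, $n\ge2r+2$. Write
\[
H(x)=H_d(x)=\frac{1-(1-x)^d}d,\qquad g_k=H_k-H,\qquad g_\xi=\sum_{k<d}\xi_kg_k\quad(\xi\in\R^{d-1}).
\]
We parametrize $\Delta_0$ by $W=\{w\in\R^{d-1}_{\ge0}:\sum_kw_k\le1\}$ through $h_w=H+g_w$. The origin is $\UNI$.

For $\chi\in C[0,1]$, let $G_\chi(w)=\int\phi(h_w)$, where $\phi''=\chi$ and $\phi(0)=\phi'(0)=0$. The derivatives
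\[
\partial_kG_\chi(w)=\int_0^1\phi'(h_w)g_k
\]
are linear in $\chi$ and jointly continuous in $(\chi,w)$, with the uniform norm on $\chi$. The Hessian is
\[
\nabla^2G_\chi(w)[\xi,\xi]=\int_0^1\chi(h_w)g_\xi^2 .
\]

\paragraph{Step 1: a first-order tie at $\UNI$}
Choose nonzero continuous functions $\chi_0,\dots,\chi_s\ge0$ whose supports are disjoint closed intervals in $(0,\frac1{2d})$, ordered from left to right. For $t\in\R^{s+1}$ put $\chi^t=\sum_it_i\chi_i$, and define the linear map
\[
\Lambda:\R^{s+1}\to\R^K,\qquad\Lambda t=\big(\partial_kG_{\chi^t}(0)\big)_{k\in K}.
\]
For $t\ne0$, Lemma~\ref{lem:alternation} applies at $\UNI$. Choose $\lambda$ there so that $\sigma_d=0$. Then $\sigma_k=\partial_kG_{\chi^t}(0)$ for $k<d$.

Suppose that $t\neq0$ and $\Lambda t=0$. Then $\sigma$ vanishes at the $s+1$ points of $T$. By the lemma, $\phi$ cannot have $s$ or fewer pieces. Hence the entries of $t$ are nonzero and alternate in sign. It follows that $\Lambda$ is injective on $\{t_0=0\}$, and so $\Lambda$ is onto.

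Pick $t^0$ in the kernel of $\Lambda$ with $t_s^0<0$. The last piece is then concave, so $\varsigma=-1$. Let $k\in[d]\setminus T$. An even number of elements of $T$ are smaller than $k$, so $k$ has an even position in the increasing list of $T\cup\{k\}$, numbered from $0$. If $\sigma_k\ge0$, this list contradicts Lemma~\ref{lem:alternation}. Hence $\sigma_k<0$.

Replace each $\chi_i$ by $t_i^0\chi_i$, so that now $t^0=\mathbf 1$. For some $\gamma>0$ we have
\begin{equation}\label{eq:tie}
\partial_kG_{\chi^{\mathbf 1}}(0)=0\quad(k\in K),\qquad
\partial_kG_{\chi^{\mathbf 1}}(0)\le-3\gamma\quad(k\notin K).
\end{equation}
Fix a constant $C$ such that $(1+\|\chi^t\|_\infty)\int g_\xi^2\le C\|\xi\|^2$ for all $\xi$ and all $t\in[0,2]^{s+1}$.

\paragraph{Step 2: curvature that every policy feels}
For small $\eta>0$, put $\kappa=\eta^{-2r-3/2}$. Let $\omega:[0,1]\to[-\kappa,0]$ be continuous, equal to $0$ on $[0,H(1-2\eta)]$ and to $-\kappa$ on $[H(1-\eta),1]$. Its support lies to the right of all the bumps. Constants in this step do not depend on $\eta$.

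For $\phi''=\omega$, the function $\phi'(H(x))$ vanishes on $[0,1-2\eta]$ and is at most $\kappa(2\eta)^d$ in absolute value on the rest of $[0,1]$. Therefore
\begin{equation}\label{eq:smallgrad}
\partial_kG_\omega(0)=O(\kappa\eta^{n})=O(\eta^{1/2})\qquad\text{for all }k<d .
\end{equation}

Since $g_k(1)=1/k-1/d>0$, there is $c_0>0$ such that every $g_k$ is at least $c_0$ on $[1-\eta,1]$, for small $\eta$. So for \emph{every} $w\in W$, we have $h_w\ge H(1-\eta)$ on $[1-\eta,1]$, and $\omega(h_w)=-\kappa$ there. Consequently, if $t\in[0,2]^{s+1}$ and $\|\chi-\chi^t-\omega\|_\infty\le1$, then
\begin{equation}\label{eq:hessian}
\nabla^2G_\chi(w)[\xi,\xi]\le\cB(\xi):=C\|\xi\|^2-\kappa\int_{1-\eta}^1g_\xi^2\qquad\text{for all }w\in W .
\end{equation}
We claim that, for small $\eta$, we have $\cB(\xi)<0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\xi\ne0$ has nonnegative entries;
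\item[(ii)] $\xi\ne0$ is supported on $K$.
\end{enumerate}
In case (i), $\kappa\int_{1-\eta}^1g_\xi^2\ge c_0^2\kappa\eta\|\xi\|^2\ge c_0^2\eta^{-1/2}\|\xi\|^2$.

In case (ii), write $g_\xi(1-y)=\sum_jb_jy^j$. The linear map $\xi\mapsto(b_0,\dots,b_r)$ is injective on vectors supported on $K$. Indeed, by \eqref{eq:H}, the polynomial $g_k-g_k(1)$ vanishes at $1$ to order exactly $k$. So $b_1=\dots=b_r=0$ forces $\xi_k=0$ for all $k\le r$. Only the largest element of $K$ remains, and $b_0=0$ forces that entry to vanish too. By the equivalence of norms on polynomials of degree at most $d$, there are constants $c_1,c_2>0$ with
\[
\kappa\int_{1-\eta}^1g_\xi^2=\kappa\eta\int_0^1g_\xi(1-\eta y)^2dy\ge c_1\kappa\eta\sum_jb_j^2\eta^{2j}\ge c_2\kappa\eta^{2r+1}\|\xi\|^2=c_2\eta^{-1/2}\|\xi\|^2 .
\]
This proves the claim.

Since $\Lambda$ is onto, \eqref{eq:tie} and \eqref{eq:smallgrad} give $t^1=\mathbf 1+O(\eta^{1/2})$ such that the partial derivatives of $G_{\chi^{t^1}+\omega}$ at $0$ vanish on $K$ and are at most $-2\gamma$ off $K$. Fix $\eta$ so small that all of the above holds and $t^1\in(0,2)^{s+1}$.

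\paragraph{Step 3: a criterion for global optimality}
Let $\xi'$ denote the part of $\xi$ outside $K$, and put
\[
F(\xi)=-\gamma\|\xi'\|_1+\tfrac12\cB(\xi).
\]
We have $\cB(\xi)=\cB(\xi-\xi')+O(\|\xi\|\,\|\xi'\|)$. By (ii), there is $\delta>0$ such that $F(\xi)<0$ whenever $0<\|\xi\|\le\delta$.

By (i), $F$ is negative on the compact set $\{w\in W:\|w\|\ge\delta/2\}$. It is therefore negative within some distance $\delta'\le\delta/2$ of that set. If $\|w^*\|<\delta'$ and $w\in W$ satisfies $\|w-w^*\|>\delta$, then $\|w\|\ge\delta/2$, so $w-w^*$ lies within distance $\delta'$ of the set. Together, the two cases give
\begin{equation}\label{eq:F}
F(w-w^*)<0\qquad\text{whenever }\|w^*\|<\delta',\ w\in W,\ w\ne w^* .
\end{equation}

\paragraph{Step 4: the polynomial and its optimum}
Let $\Pi$ be a polynomial of degree $s$ with one simple zero in each gap between the supports of consecutive bumps, and with $\Pi(1)<0$. Each of $\chi_0,\dots,\chi_s,\omega$ is $\Pi$ times a nonnegative continuous function. By the Weierstrass theorem, we can approximate them uniformly by $\tilde\chi_0,\dots,\tilde\chi_s,\tilde\omega$, each of which is $\Pi$ times a polynomial that is positive on $[0,1]$.

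Choose $w^*\in W$ with support $K$, with $\sum_kw_k^*<1$ and $\|w^*\|<\delta'$. Consider $\chi=\sum_it_i\tilde\chi_i+\tilde\omega$. The equations $\partial_kG_\chi(w^*)=0$ for $k\in K$ form an affine system in $t$. As $w^*\to0$ and the approximations converge, this system converges to one that has the surjective linear part $\Lambda$ and the solution $t^1$.

So, for $w^*$ small enough and approximations good enough, the system has a solution $t$ as close to $t^1$ as we wish. We may thus assume that $t\in(0,2)^{s+1}$, that $\partial_kG_\chi(w^*)\le-\gamma$ for $k\notin K$, and that \eqref{eq:hessian} holds.

For $w\in W\setminus\{w^*\}$, the entries of $w-w^*$ outside $K$ are nonnegative. Taylor's theorem and \eqref{eq:F} give
\[
G_\chi(w)-G_\chi(w^*)\le F(w-w^*)<0 .
\]
Hence $w^*$ is the unique maximizer, and its drop set is $K\cup\{d\}=T$. Finally, $\chi$ is $\Pi$ times a polynomial that is positive on $[0,1]$, so $\phi$ is a polynomial with exactly $s$ inflection points in $(0,1)$. Adding a large multiple of $z$ makes $\phi$ strictly increasing and does not change the maximizer.
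\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}
\begin{proof}
Let $\bp$ be a local maximizer with all $w_k>0$, and write $h=h(\cdot,\bp)$. Suppose that the number $b$ of concave pieces is at most $d-2$. Put $t=(1-x)/x$. For a real polynomial $A$ of degree at most $2d-2$, define
\[
L(A)=\int_0^1\phi''(h(x))\,x^{2d}A(t)\,dx .
\]
By \eqref{eq:H}, $(1-x)h'(x)=x^dD(t)$, where $D(t)=\sum_{k=1}^dw_k\binom dkt^k$. The polynomial $D$ has degree $d$, a simple zero at $0$, and no positive zero.

\emph{Optimality conditions.} The $H_k$ form a basis of the polynomials of degree at most $d$ that vanish at $0$. These are the functions $g=x^dP(t)$ with $\deg P\le d-1$. Since all weights are positive, $h$ can be perturbed by $\pm\theta g$ for small $\theta$ whenever $\int g=0$. The second-order condition is
\begin{equation}\label{eq:second}
L(P^2)\le0\qquad\text{whenever }\deg P\le d-1\text{ and }\int_0^1x^dP(t)\,dx=0 .
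\end{equation}
For $\deg S\le d-2$, the function $\Gamma=x^d(1-x)S(t)$ is a polynomial in $x$ of degree at most $d+1$, divisible by $x^2(1-x)$. So $\Gamma'$ is a feasible direction. The first-order condition and integration by parts give
\begin{equation}\label{eq:first}
0=\int_0^1\phi'(h)\Gamma'=-L(DS).
\end{equation}

\emph{A direction of positive curvature.} The preimage under $h$ of each concave piece that meets $(0,p_1)$ is an interval in $[0,1]$. Let $\alpha$ range over the at most $2b$ endpoints of these intervals, and put
\[
\Pi(t)=\prod_\alpha(1-\alpha-\alpha t)=\prod_\alpha\frac{x-\alpha}x .
\]
Then $\Pi(t)\phi''(h(x))\ge0$, and this product is not identically zero. Hence $L(\Pi R^2)>0$ for every nonzero $R$ of degree at most $1$. Here $\deg(\Pi R^2)\le2b+2\le2d-2$.

The polynomial $\Pi$ is positive on $(-\infty,0)$, nonnegative at $0$, and has no nonreal zeros. So it has a real polynomial square root $A$ modulo $D$. To obtain $A$, use Hermite interpolation with the value $\sqrt{\Pi(0)}$ at the simple zero $0$, and with the Taylor coefficients of a branch of $\sqrt\Pi$ at every other zero of $D$. Take real branches at the negative zeros and conjugate branches at conjugate zeros.

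Let $P_R$ be the remainder of $AR$ modulo $D$. Then $P_R^2-\Pi R^2=DS$ with $\deg S\le d-2$. By \eqref{eq:first}, $L(P_R^2)=L(\Pi R^2)>0$ for $R\ne0$. But $P_R$ is linear in $R$, and $R$ ranges over a two-dimensional space, so some $R\ne0$ satisfies $\int x^dP_R(t)\,dx=0$. This contradicts \eqref{eq:second}.

Thus $b\ge d-1=n-2$, and $s\ge2b-2\ge2n-6$.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:flexible}}\label{apd:flexible}
\subsection{Proof of Lemma~\ref{lem:theta}}
\begin{proof}
By \eqref{eq:H}, $h'(y)=(1-y)^{d-1}R(y)$, where
\[
R(y)=\sum_{k=1}^dw_k\binom dk\Big(\frac y{1-y}\Big)^{d-k}.
\]
The function $R$ is positive and nondecreasing on $(0,1)$. It is strictly increasing unless $w_k=0$ for all $k<d$, that is, unless $\bp=\be_{p_1}$.

For $x,t\in(0,1)$, a change of variables gives
\[
h\big(x+(1-x)t\big)-h(x)=(1-x)^dJ(x,t),\qquad
J(x,t)=\int_0^t(1-r)^{d-1}R\big(x+(1-x)r\big)\,dr .
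\]
Substituting $y=x+(1-x)t$ in the definition of $\Theta$, the powers of $1-x$ cancel:
\[
\Theta(h(x))=\int_x^1\big(h(y)-h(x)\big)^{-1/d}dy=\int_0^1J(x,t)^{-1/d}\,dt .
\]
The function $J(x,t)$ is nondecreasing in $x$, and strictly increasing if $R$ is. Moreover, $J(x,t)\ge R(x)t/d$, and $t^{-1/d}$ is integrable because $d\ge2$. This gives finiteness and, by dominated convergence, continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lottery}}
\begin{proof}
We have $\Theta(z)=0$ for $z\ge p_1$. By Lemma~\ref{lem:theta}, there is a nonnegative measure $\vartheta$ on $(0,p_1]$ with $\Theta(z)=\vartheta((z,\infty))$ for all $z>0$. Let $B=\int_0^1y^{1/d-1}(1-y)^{-1/d}dy$.

For $z\ge0$, we evaluate $\int_z^\infty\Theta(y)(y-z)^{1/d-1}dy$ by Tonelli's theorem, once from the definition of $\Theta$ and once from $\vartheta$. This gives
\[
B\,\Pr[Z>z]=\int d\,(a-z)_+^{1/d}\,\vartheta(da).
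\]
Put $\nu(da)=(d/B)\,a^{1/d}\,\vartheta(da)$. Then
\[
\Pr[Z>z]=\int(1-z/a)_+^{1/d}\,\nu(da).
\]
Taking $z=0$ shows that $\nu$ is a probability measure. The integrand is the survival function of $h(U,\be_a)$, so the claim about laws follows from \eqref{eq:equilibrium}. Taking expectations of $Z$ and of $\phi(Z)$ gives
\begin{equation}\label{eq:mix}
\sum_ip_i=\int(n-1)a\,\nu(da),\qquad G(\bp)=\int G(\be_a)\,\nu(da).
\end{equation}

For (b), every $\bp\in\Delta_0$ has a measure $\nu$ on $(0,1]$ with mean $1/d$. Integrating the line against $\nu$ gives $G(\bp)\le G(\be_{1/d})$. Lemma~\ref{lem:reduction} handles policies with $p_n>0$.

For (a), let $V(a)=G(\be_a)-\lambda(n-1)a$. This function is continuous, and $V(0)=0$. By Lemma~\ref{lem:reduction} and \eqref{eq:mix}, the designer's supremum equals $\sup_aV(a)$. Suppose that it is positive and is attained at $\bp$.

If $p_n=0$, then $\nu$-almost every $a$ maximizes $V$, so $\nu$ gives no mass to some neighborhood of $0$. Hence $\Theta$ is constant near $0$, and Lemma~\ref{lem:theta} gives $\bp=\be_{p_1}$. If $p_n>0$, then the vector $\hat\bp$ of Lemma~\ref{lem:reduction} is optimal too. It has $\hat p_n=0$ and $\hat p_1>\hat p_2$, which contradicts the previous case because $n\ge3$.
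\end{proof}

\section{Omitted Proofs in Section~\ref{sec:private}}\label{apd:private}
\begin{proof}[Proof of Theorem~\ref{thm:private}]
Let $\phi(z)=z^{1/\beta}$ and $h=h(\cdot,\bp)$. For a nondecreasing function $z:(0,1)\to(0,\infty)$, define
\[
M_z(y)=\frac1{1-y}\int_y^1\phi'(z(x))\,dx,\qquad(\mathcal Tz)(x)=\int_0^x\frac{h'(y)}{M_z(y)}\,dy .
\]
Since $\phi'$ is decreasing, $\mathcal T$ preserves the pointwise order.

\emph{A fixed point.} Let $z_0=h^\beta$. Then $M_{z_0}\le\phi'(z_0)=h^{1-\beta}/\beta$, so
\[
(\mathcal Tz_0)(x)\ge\int_0^x\beta h^{\beta-1}h'=z_0(x).
\]
Let $A=\beta^\beta$, so that $\phi'(A)=1/A$. If $z\le A$, then $M_z\ge1/A$ and $\mathcal Tz\le Ap_1\le A$. As $z_0\le1\le A$, the iterates $\mathcal T^jz_0$ increase to a nondecreasing limit $z$ with $z_0\le z\le A$. By dominated convergence, $z=\mathcal Tz$.

Thus $z$ is strictly increasing, and $M_z$ is continuous and strictly decreasing. Put $\tau=1/M_z$. This function is continuous and strictly increasing, with values in $(0,A]$, so it is the quantile function of an atomless distribution with bounded support. By \eqref{eq:private}, $z=z_\bp$ for this distribution.

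\emph{Optimality.} For any policy $\tilde\bp$, Tonelli's theorem gives
\[
\int_0^1\phi'(z)\,z_{\tilde\bp}
=\int_0^1\tau(y)\,h'(y,\tilde\bp)\,(1-y)M_z(y)\,dy
=\int_0^1(1-y)\,h'(y,\tilde\bp)\,dy
=\frac1n-\tilde p_n .
\]
By concavity of $\phi$,
\[
\int_0^1\phi(z_{\tilde\bp})-\int_0^1\phi(z_\bp)\le\int_0^1\phi'(z)\,(z_{\tilde\bp}-z_\bp)=-\tilde p_n\le0 .
\]
Since $\phi$ is strictly concave, equality throughout requires $\tilde p_n=0$ and $z_{\tilde\bp}=z_\bp$. Then $h'(\cdot,\tilde\bp)=h'(\cdot,\bp)$, and hence $\tilde\bp=\bp$.
\end{proof}

\end{document}
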